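\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathscr{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{{\mathbb{N}_0}}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title{On product recurrence, distality and absorbing sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oprocha and Zhang proved that every $\F_{ps}$-product recurrent point is distal. We show that $\F_{ps}$ can be replaced by any translation invariant, partition regular family with the Baire property, for instance by the family of sets of positive upper density. None of the three assumptions can be omitted. For every meager family $\F$, such as the family of sets of positive lower density, we construct a minimal $\F$-product recurrent point which is not distal. We also give an intrinsic characterization of weakly product recurrent points, and show that in minimal PI flows they are distal. Both characterizations hold for continuous maps and for actions of countably infinite groups.
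\end{abstract}

\maketitle

\section{Introduction}

Distality of a point can be detected by pairing it with other points. By a theorem of Furstenberg \cite[Theorem 9.11]{Fur}, $x$ is distal exactly when $(x,y)$ is recurrent for each recurrent point $y$ of each dynamical system. Auslander and Furstenberg \cite{AF} asked whether minimal points $y$ are enough for this test. Points which pass the weaker test are called weakly product recurrent. Haddad and Ott \cite{HO} showed that they need not be distal, and Glasner and Weiss \cite{GW} found non-distal examples which are even minimal. Dong, Shao and Ye \cite{DSY} placed both notions on one scale: given a family $\F$ of sets of integers, $x$ is $\F$-PR if it is recurrent in pair with every point whose sets of return times belong to $\F$.

This leaves two problems. The first is to decide how small $\F$ can be if $\F$-PR is to imply distality. Oprocha and Zhang \cite{OZ} proved this implication for the family $\F_{ps}$ of piecewise syndetic sets, and hence for the family $\F_{pubd}$ of sets of positive upper Banach density. The most general result known to us is due to Li, Liang and Yang \cite[Theorem 1.7]{LLY}. It covers actions of countable groups, but it retains the assumption $\F\supset\F_{ps}$. (The question on test systems of zero entropy left open in \cite{OZ} was recently answered by Wu \cite{Wu}.)

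The second problem, also mentioned in \cite{OZ}, is to characterize weakly product recurrent points. Necessary conditions and sufficient conditions can be found in \cite{DSY,HO,OZ}. Sets of return times of minimal points were described combinatorially by Glasscock and Le \cite{GL1,GL2}, and studied for countable groups by Li and Yang \cite{LY}. Systems disjoint from all minimal systems were characterized in \cite{HSXY}. We are not aware, however, of a criterion for weak product recurrence of $x$ in terms of the dynamics of the space in which $x$ lies.

In this paper we address both problems. First we remove the assumption $\F\supset\F_{ps}$. By Theorem~\ref{thm:distal}, \emph{$\F$-PR is equivalent to distality for every translation invariant, partition regular family $\F$ with the Baire property}, and for every finite intersection of such families. For example, it is enough to test with points which return along sets of positive upper density. Each of the three assumptions is needed (Example~\ref{ex:sharp}). In particular, upper density cannot be replaced by lower density, since by Theorem~\ref{thm:meager} \emph{for every meager family $\F$ on $\Zp$ there is a minimal $\F$-PR point which is not distal}. The case of syndetic sets is the negative answer of Glasner and Weiss, which we recover by a different construction.

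Next we solve the second problem. By Theorem~\ref{thm:wpr}, \emph{a point $x\in X$ fails to be weakly product recurrent if and only if there is a closed set $A\subset X\setminus\set{x}$ such that $A\cup\set{x}$ is mapped into each neighborhood of $A$ at a syndetic set of times}. The analogous criterion holds for positive lower density (Theorem~\ref{thm:pld}). We also obtain a positive answer to the question of Auslander and Furstenberg for points of minimal PI flows (Corollary~\ref{cor:PI}).

\section{Preliminaries}

Throughout, either $S=G$ is a countably infinite group, or $S=\Zp=\set{0,1,2,\dots}$ and $G=\Z$. When both cases are treated together we use multiplicative notation and write $e$ for the identity.

\subsection{Dynamical systems}
A \emph{system} is a compact Hausdorff space $X$ with a left action of $S$ by continuous maps. For $S=\Zp$ this is just a continuous self-map. The \emph{full shift} is $\Sigma=\set{0,1}^S$ with $(nz)(w)=z(wn)$. For $x\in X$ and $A,U\subset X$ we put
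$$
N(x,U)=\set{n\in S: nx\in U},\qquad C(A,U)=\set{n\in S: nA\subset U}.
$$
A point $x$ is \emph{recurrent} if $N(x,U)$ is infinite for each neighborhood $U$ of $x$, and \emph{minimal} if its orbit closure is a minimal system. Two points are \emph{proximal} if the orbit closure of the pair meets the diagonal. A point is \emph{distal} if it is proximal to no other point of its orbit closure.

\subsection{Families}
By a \emph{family} we mean a non-empty collection $\F$ of infinite subsets of $S$ which is closed under taking supersets. It is \emph{invariant} if $gB\cap S\in\F$ for all $B\in\F$ and $g\in G$. It is \emph{partition regular} if $B\cup B'\in\F$ implies $B\in\F$ or $B'\in\F$. If $\F$ has both properties, then for $B\subset S$ and finite $F\subset G$,
\begin{equation}\label{eq:coarse}
FB\cap S\in\F\quad\Longrightarrow\quad B\in\F.
\end{equation}
Indeed, $gB\cap S\in\F$ for some $g\in F$, and we may translate back. Topological properties of a family, such as being meager or having the Baire property, refer to the identification of subsets of $S$ with points of $\Sigma$.

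A set $B\subset S$ is \emph{syndetic} if $S\subset F^{-1}B$ for some finite $F\subset S$. It is \emph{thick} if it contains a right translate of each finite subset of $S$, and \emph{piecewise syndetic} if $F^{-1}B\cap S$ is thick for some finite $F\subset S$. We write $\F_s$ and $\F_{ps}$ for the families of syndetic and piecewise syndetic sets. For $S=\Zp$, the families $\F_{pud}$ and $\F_{pld}$ consist of the sets $B$ for which $\#(B\cap[0,n))/n$ has positive upper limit and positive lower limit, respectively.

A point $y$ is \emph{$\F$-recurrent} if $N(y,V)\in\F$ for each neighborhood $V$ of $y$. Thus the $\F_s$-recurrent points are the minimal ones. A point $x$ is \emph{$\F$-PR} if $(x,y)$ is recurrent for each $\F$-recurrent point $y$ of each system, and \emph{weakly product recurrent} if it is $\F_s$-PR. All test points which we construct lie in $\Sigma$, so the results are the same if only metrizable systems are allowed.

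The next fact is standard (cf.\ Talagrand \cite{Ta}).

\begin{lem}\label{lem:blocks}
If $\mathscr{C}\subset\Sigma$ is residual, then there are pairwise disjoint non-empty finite sets $\Phi_j\subset S$ and sets $\Psi_j\subset\Phi_j$ such that $B\in\mathscr{C}$ whenever $B\cap\Phi_j=\Psi_j$ for infinitely many $j$.
\end{lem}
\begin{proof}
Let $\mathscr{C}\supset\bigcap_j\mathscr{O}_j$, where the sets $\mathscr{O}_j$ are open, dense and decreasing. Given $\Phi_1,\dots,\Phi_{j-1}$, go through the finitely many patterns on their union. For each of them, extend a common finite pattern outside this union so that the two patterns together force membership in $\mathscr{O}_j$. The final common pattern, which we may take non-empty, is $(\Phi_j,\Psi_j)$.
\end{proof}

\subsection{Ultrafilters}
The semigroup $\beta S$ of ultrafilters on $S$ acts on every system by $px=\lim_{n\to p}nx$. The map $p\mapsto px$ is continuous and $(pq)x=p(qx)$. Every left ideal of $\beta S$ contains a minimal one, and minimal left ideals are closed. Their union $K$ is contained in $\beta S\setminus S$, and idempotents in $K$ are called \emph{minimal}. We use the following standard facts (see \cite[Chapters 1, 2, 4 and 19]{HS}).
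\begin{enumerate}[(U1)]
\item Every non-empty closed subsemigroup of $\beta S$ contains an idempotent.
\item If $u$ is an idempotent in a minimal left ideal $L$, then $pu=p$ for all $p\in L$, and $uL$ is a group with identity $u$. The set
$$J(u)=\set{v\in\beta S: uv=v,\ vu=u}$$
consists of minimal idempotents and meets every minimal left ideal.
\item A set is piecewise syndetic if and only if it belongs to some $p\in K$. It is syndetic if and only if every minimal left ideal has an element to which it belongs.
\item If $p\in K$, then $py$ is minimal for every $y$. If $y$ is minimal, then every minimal left ideal contains an idempotent fixing $y$.
\item A distal point is fixed by all idempotents. A point fixed by all minimal idempotents is distal.
\end{enumerate}
For (U5), note that $vx$ is proximal to $x$ when $v$ is an idempotent. Conversely, let all minimal idempotents fix $x$, and let $x'$ be a point of the orbit closure of $x$ proximal to $x$. Then $x'$ is minimal, and the left ideal $\set{p:px=px'}$ contains a minimal idempotent fixing $x'$. Hence $x=x'$.

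\subsection{Absorbing sets}
The space $2^X$ of non-empty closed subsets of $X$ with the Vietoris topology is again a system. As usual (see \cite{Gl}), we denote the action of $p\in\beta S$ on $A\in2^X$ by $p\circ A$. This action preserves inclusions and finite unions, and $pa\in p\circ A$ for $a\in A$. If $O$ is open, then
\begin{equation}\label{eq:circ}
p\circ A\subset O\quad\Longrightarrow\quad C(A,O)\in p\quad\Longrightarrow\quad p\circ A\subset\overline{O}.
\end{equation}
We say that $A\in2^X$ \emph{$\F$-absorbs} a point $x\in X$ if
$$
C(A\cup\set{x},O)\in\F\quad\text{for every open set }O\supset A.
$$

\section{Product recurrence for partition regular families}

A small family may contain only a small part of the minimal idempotents. The point of this section is that a single minimal left ideal already detects non-distality, and that the Baire property supplies an ideal along which test points can be built.

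For a family $\F$, let $\F^\circ$ consist of the sets $B\subset S$ which contain pairwise disjoint finite sets $\Phi_1,\Phi_2,\dots$ such that $\bigcup_{j\in M}\Phi_j\in\F$ for every infinite $M\subset\N$. We call such a sequence a \emph{witness} for $B$. Condition (P1) of \cite{LLY} says that $\F^\circ=\F$. We do not assume it.

\begin{lem}\label{lem:ideal}
If $\F$ is an invariant, partition regular family with the Baire property, then there is a minimal left ideal $L$ such that $p\subset\F^\circ$ for all $p\in L$.
\end{lem}
\begin{proof}
Since $\F$ is partition regular and contains no finite set, membership in $\F$ is not affected by finite changes. By the topological zero-one law \cite[Theorem 8.47]{Ke}, $\F$ is meager or residual. Complementation is a homeomorphism of $\Sigma$, and $\F$ together with its image covers $\Sigma$. So $\F$ is residual, and Lemma~\ref{lem:blocks} gives $S\in\F^\circ$.

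Clearly $\F^\circ$ is an invariant family. It is also partition regular. Indeed, let $(\Phi_j)$ be a witness for $B\cup B'$. If $(\Phi_j\cap B)$ is not a witness for $B$, then $\bigcup_{j\in M}(\Phi_j\cap B)\notin\F$ for some infinite $M$. Partition regularity of $\F$ then shows that $(\Phi_j\cap B')_{j\in M}$ is a witness for $B'$.

Hence the complements of the sets not in $\F^\circ$ form a filter, and every ultrafilter extending it is contained in $\F^\circ$. Thus $\set{p:p\subset\F^\circ}$ is non-empty. It is closed and invariant under left multiplication by $S$, so it is a left ideal.
\end{proof}

The next lemma uses the method of copying initial patterns, as in \cite[Section 3]{OZ} and \cite{LLY}.

\begin{lem}\label{lem:copy}
Let $\F_1,\dots,\F_m$ be invariant, partition regular families. Suppose that $A\in 2^X$ $\F_i^\circ$-absorbs $x$ for every $i$, and that $x\notin A$. Then there is $y\in\Sigma$ which is $\F_i$-recurrent for every $i$ and such that $(x,y)$ is not recurrent.
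\end{lem}
\begin{proof}
Take an open set $O\supset A$ with $x\notin\overline{O}$, and put $C=C(A\cup\set{x},O)$. Write $S=\set{s_1,s_2,\dots}$ with $s_1=e$. Fix a sequence $(k_t,i_t)_{t\geq1}$ with $k_t\leq t$ in which each element of $\N\times\set{1,\dots,m}$ occurs infinitely often. We construct increasing finite sets $D_t\subset W_t\subset S$ with $D_t\subset C\cup\set{e}$, starting from $D_1=W_1=\set{e}$.

Once $D_k$ is defined, let $O_k=\set{z\in X: dz\in O\text{ for all }d\in D_k}$. This is an open set containing $A$. Hence $C_k=C(A\cup\set{x},O_k)$ belongs to each $\F_i^\circ$, and we fix a witness $(\Phi^{k,i}_j)_j$ for it. Note that $D_kC_k\subset C$.

At step $t$ let $(k,i)=(k_t,i_t)$. As $W_k^{-1}W_t$ is finite, there is $j\geq t$ with $W_k\Phi_j^{k,i}\cap W_t=\emptyset$. Let $P_t$ be a maximal subset of $\Phi_j^{k,i}$ such that the sets $W_kn$, $n\in P_t$, are pairwise disjoint. Then
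\begin{equation}\label{eq:max}
\Phi_j^{k,i}\subset W_k^{-1}W_kP_t.
\end{equation}
Put $D_{t+1}=D_t\cup D_kP_t$ and $W_{t+1}=W_t\cup W_kP_t\cup\set{s_{t+1}}$.

Let $y$ be the indicator function of $D=\bigcup_tD_t$. The sets $V_k=\set{z\in\Sigma: z=y\text{ on }W_k}$ form a neighborhood base at $y$. By construction $D\cap W_t=D_t$ for all $t$. So if $k_t=k$ and $n\in P_t$, then $D\cap W_kn=D_kn$, that is, $ny\in V_k$. By \eqref{eq:max}, for all $k$ and $i$ the set $W_k^{-1}W_kN(y,V_k)$ contains $\Phi_j^{k,i}$ for infinitely many $j$. Hence $N(y,V_k)\in\F_i$ by \eqref{eq:coarse}.

Finally $N(y,V_1)=D\subset C\cup\set{e}$, so $(x,y)$ visits its neighborhood $(X\setminus\overline{O})\times V_1$ only at time $e$.
\end{proof}

For the opposite direction we need to know that a distal point can be synchronized with any other point after a bounded delay.

\begin{lem}\label{lem:delay}
Let $x\in X$ be distal, let $y$ be a point of a system $Y$, and let $U\ni x$ and $V\ni y$ be open. Then there are a finite set $F\subset S$ and a neighborhood $V'$ of $y$ such that $N(y,V')\subset F^{-1}\bigl(N(x,U)\cap N(y,V)\bigr)$.
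\end{lem}
\begin{proof}
Let $W$ be the orbit closure of $(x,y)$ and let $H=\set{p\in\beta S:py=y}$. Each point of $W\cap(X\times\set{y})$ has the form $(px,y)$ with $p\in H$. The closed semigroup $Hp$ contains an idempotent $qp$ with $q\in H$. By (U5) we get $q(px,y)=(x,y)$, so the orbit of $(px,y)$ meets $U\times V$.

By compactness there is a finite $F\subset S$ such that the open set $\mathcal{U}$ of points mapped into $U\times V$ by some element of $F$ contains $W\cap(X\times\set{y})$. Let $V'$ be the complement of the projection of $W\setminus\mathcal{U}$ to $Y$.
\end{proof}

We can now prove the first main result.

\begin{thm}\label{thm:distal}
Let $\F=\F_1\cap\dots\cap\F_m$, where each $\F_i$ is an invariant, partition regular family with the Baire property. For a point $x$ of a system $X$ the following are equivalent:
\begin{enumerate}[(1)]
\item $x$ is distal,
\item $(x,y)$ is $\F$-recurrent for every $\F$-recurrent point $y$ of every system,
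\item $x$ is $\F$-PR.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma~\ref{lem:delay} and \eqref{eq:coarse} give $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is clear.

Suppose that $x$ is not distal. By (U5) there is a minimal idempotent $u$ with $ux\neq x$. Let $L_i$ be the ideal given by Lemma~\ref{lem:ideal} for $\F_i$. Pick $v_i\in J(u)\cap L_i$ and put $A=\set{v_1x,\dots,v_mx}$. Each point of $A$ is fixed by $u$, so $x\notin A$. Moreover $v_iv_j=v_iuv_j=uv_j=v_j$, and therefore $v_i\circ(A\cup\set{x})=A$. Since $v_i\subset\F_i^\circ$, \eqref{eq:circ} shows that $A$ $\F_i^\circ$-absorbs $x$ for every $i$. By Lemma~\ref{lem:copy}, $x$ is not $\F$-PR.
\end{proof}

The family $\F_{ps}$ is invariant, partition regular and Borel. So Theorem~\ref{thm:distal} contains the theorem of \cite{OZ} and the implication from $\F$-PR to distality in \cite[Theorem 1.7]{LLY}. It also applies to families which do not contain $\F_{ps}$, such as $\F_{pud}$, the sets of positive upper logarithmic density, or the sets with divergent sum of reciprocals. We record one case.

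\begin{cor}\label{cor:pud}
Let $(\Lambda_j)$ be a left F{\o}lner sequence in $S$, for example $\Lambda_j=[0,j)$ in $\Zp$. If $x$ is not distal, then there is $y\in\Sigma$ such that $(x,y)$ is not recurrent and, for every neighborhood $V$ of $y$, the set $N(y,V)$ is piecewise syndetic and has positive upper density along $(\Lambda_j)$. In particular, every $\F_{pud}$-PR point is distal.
\end{cor}

\section{Meager families and minimal points}

The families in Theorem~\ref{thm:distal} are residual. We now show that a meager family never detects distality. The main example is $\F_{pld}$, which is covered by the closed nowhere dense sets $\set{B:\#(B\cap[0,n))\geq n/k\text{ for all }n\geq k}$.

Fix a meager family $\F$, and apply Lemma~\ref{lem:blocks} to its complement. For the resulting sets $\Phi_j$,
\begin{equation}\label{eq:meets}
\text{every $B\in\F$ meets $\Phi_j$ for all large $j$.}
\end{equation}
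Otherwise we could add to $B$ the sets $\Psi_j$ for which $B\cap\Phi_j=\emptyset$, and get a superset of $B$ outside $\F$.

Until the end of Example~\ref{ex:sharp} let $S=\Zp$. Choose finite cyclic groups $Z_1,Z_2,\dots$ with $\#Z_1=2$ and $\#Z_{l+1}\geq(\#\Gamma_l)^2$, where $\Gamma_l=Z_1\times\dots\times Z_l$ and $\Gamma_0=\set{0}$. We regard $Z_l$ and $\Gamma_l$ as subgroups of the compact group $\Omega=\prod_lZ_l$. For $\eta\in\Omega$, let $\eta_l\in Z_l$ be its $l$-th coordinate and let $\eta|_l\in\Gamma_l$ be its truncation. Let $\mathcal{H}_l$ be the finite set of homeomorphisms of $\Omega$ of the form
$$
h_\varphi(\eta)=\eta+\varphi(\eta_{l+1}),\qquad\text{where }\varphi\colon Z_{l+1}\to\Gamma_l\text{ is any function}.
$$
Let $\mathcal{G}_l$ be the group generated by $\mathcal{H}_1\cup\dots\cup\mathcal{H}_{l-1}$. We need two properties of these maps.
\begin{enumerate}[(a)]
\item Each $s\in\mathcal{G}_l$ permutes $\Gamma_l$, and $(s\eta)|_l=s(\eta|_l)$ for all $\eta\in\Omega$.
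\item If $c\in Z_m$ and $\eta-\eta'\in c+\Gamma_{m-1}$, then $h\eta-h\eta'\in c+\Gamma_{m-1}$ for all $k$ and all $h\in\mathcal{H}_k$.
\end{enumerate}
Property (a) is clear for the generators. In (b), if $k<m$ then $h$ moves points by elements of $\Gamma_{m-1}$. If $k\geq m$ then $\eta_{k+1}=\eta'_{k+1}$, so $h$ moves both points by the same element.

\begin{lem}\label{lem:escape}
Let $A\subset\Omega$ be closed and $0\notin A$. There is a clopen set $O\supset A$ such that for infinitely many $l$ some $h\in\mathcal{H}_l$ satisfies
$$
sh(A\cup\set{0})\not\subset O\quad\text{for all }s\in\mathcal{G}_l.
$$
\end{lem}
\begin{proof}
Let $O_r=\set{\eta:\eta|_r=a|_r\text{ for some }a\in A}$. We distinguish three cases.

Assume first that $A\subset\Gamma_m$ for some $m$. By (b), for any $s$ and $h$ the set $sh(A\cup\set{0})$ consists of $\#A+1$ points of one coset of $\Gamma_m$. Their truncations to $\Gamma_m$ are distinct, so $O=O_m$ works.

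Assume next that $\set{a_m-a'_m:a,a'\in A}=Z_m$ for every $m$. Choose $r$ with $0\notin O_r$, and let $l\geq r$. The $(l+1)$-st coordinate takes at least $\sqrt{\#Z_{l+1}}\geq\#\Gamma_l$ values on $A$. So we can pick points $a^\gamma\in A$, $\gamma\in\Gamma_l$, with distinct $(l+1)$-st coordinates. Let $h=h_\varphi$, where $\varphi(a^\gamma_{l+1})=\gamma-a^\gamma|_l$. Then the truncations of points of $h(A)$ fill $\Gamma_l$. By (a) the same is true of $sh(A)$ for each $s\in\mathcal{G}_l$. Hence $O=O_r$ works.

In the remaining case there are $m$ and $c\in Z_m$ such that $c\neq a_m-a'_m$ for all $a,a'\in A$. Moreover, for infinitely many $l\geq m$ there is $a\in A$ with $a_{l+1}\neq0$. For such $l$ and $a$ let $h=h_\varphi\in\mathcal{H}_l$, where $\varphi(0)=0$ and $\varphi(a_{l+1})=c-a|_l$. Then $h(0)|_l=0$ and $h(a)|_l=c$. By (a) and (b), for $s\in\mathcal{G}_l$ we have
$$
sh(a)|_l-sh(0)|_l=s(c)-s(0)\in c+\Gamma_{m-1}.
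$$
So the $m$-th coordinates of $sh(a)$ and $sh(0)$ differ by $c$, and these points cannot both lie in $O=O_m$.
\end{proof}

\begin{thm}\label{thm:meager}
For every meager family $\F$ on $\Zp$ there is a minimal point of a compact metric system which is $\F$-PR but not distal.
\end{thm}
\begin{proof}
Put $q_0=1$. We choose inductively integers $p_l\geq2$, $q_l=p_lq_{l-1}$, and maps $b_l\colon\set{0,\dots,p_l-1}\to\mathcal{H}_l$ with $b_l(0)=\mathrm{id}$. We require that for every $h\in\mathcal{H}_l$ there is $j\geq l$ such that
\begin{equation}\label{eq:stretch}
n<q_l\quad\text{and}\quad b_l(\lfloor n/q_{l-1}\rfloor)=h\qquad\text{for all }n\in\Phi_j+\set{0,\dots,l}.
\end{equation}
This is possible because $\min\Phi_j\to\infty$. Namely, we assign indices $j$ to the finitely many maps $h$ so that the corresponding sets of values $\lfloor n/q_{l-1}\rfloor$ are disjoint and omit $0$, and then we take $p_l$ large. In particular $b_l$ is onto.

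For $n=\sum_{l\geq1}n_lq_{l-1}$ with $0\leq n_l<p_l$, let $g(n)=b_1(n_1)b_2(n_2)\cdots$, which is a finite composition. Then $g(m)\in\mathcal{G}_l$ for $m<q_{l-1}$, and
\begin{equation}\label{eq:cocycle}
g(m+n)=g(m)g(n)\qquad\text{whenever }m<q_k\text{ and }q_k\mid n.
\end{equation}
Let $\sigma$ be the shift on $X=\Omega^{\Zp}$. For $\eta\in\Omega$ put $\theta(\eta)=(g(m)\eta)_{m\geq0}\in X$. We will show that $x=\theta(0)$ is the required point.

Call two points of $X$ \emph{$l$-close} if at each time $m<q_{l-1}$ their entries have the same truncation to $\Gamma_l$. These equivalence relations form a base of the uniformity of $X$. By \eqref{eq:cocycle} and (a),
\begin{equation}\label{eq:close}
\text{if $q_{l-1}\mid n$ and $(g(n)\eta)|_l=\zeta|_l$, then $\sigma^n\theta(\eta)$ is $l$-close to $\theta(\zeta)$.}
\end{equation}

\emph{The point $x$ is minimal.} Let $q_l\mid n$. Choose $d$ such that $b_l(d)$ is the translation by $-(g(n)0)|_l$, and put $n'=n+dq_{l-1}<n+q_l$. Then $g(n')=b_l(d)g(n)$, so $\sigma^{n'}x$ is $l$-close to $x$ by \eqref{eq:close}. Thus $x$ returns to each of its neighborhoods syndetically.

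\emph{The point $x$ is not distal.} Take $\eta\in\Omega$ with all coordinates non-zero. Then $\theta(\eta)\neq x$. If $b_l(d)$ is the translation by $\eta|_l$, then $\sigma^{dq_{l-1}}x$ is $l$-close to $\theta(\eta)$. So $\theta(\eta)$ lies in the orbit closure of $x$. If instead $b_l(d)=h_\varphi$ with $\varphi(0)=0$ and $\varphi(\eta_{l+1})=-\eta|_l$, then both $\sigma^{dq_{l-1}}x$ and $\sigma^{dq_{l-1}}\theta(\eta)$ are $l$-close to $x$. So $x$ and $\theta(\eta)$ are proximal.

\emph{The point $x$ is $\F$-PR.} Let $y$ be an $\F$-recurrent point of a map $T\colon Y\to Y$. For $k\geq1$ and open $V\ni y$ let $E(k,V)=\set{n\in N(y,V):n\geq1,\ q_k\mid n}$, and put
$$
A=\bigcap_{k,V}\overline{\set{g(n)0:n\in E(k,V)}}.
$$
If $0\in A$, then $(x,y)$ is recurrent by \eqref{eq:close}. Suppose that $0\notin A$, and take $O$ from Lemma~\ref{lem:escape}. By compactness there are $k$ and $V$ such that $g(n)0\in O$ for all $n\in E(k,V)$.

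Fix $n\in E(k,V)$ and take $k'\geq k$ with $q_{k'}>n$. For $n'\in E(k',T^{-n}V)$ we have $n+n'\in E(k,V)$, so $g(n)g(n')0=g(n+n')0\in O$. As $O$ is closed, it follows that $g(n)A\subset O$. Therefore
\begin{equation}\label{eq:trapped}
g(n)(A\cup\set{0})\subset O\qquad\text{for all }n\in E(k,V).
\end{equation}
Apply Lemma~\ref{lem:delay} to $y$ and a periodic point of least period $q_k$. Together with \eqref{eq:meets}, it gives $r$ such that $E(k,V)$ meets $\Phi_j+\set{0,\dots,r}$ for all $j\geq r$. Take $l\geq r$ and $h\in\mathcal{H}_l$ as in Lemma~\ref{lem:escape}. By \eqref{eq:stretch} there is $n\in E(k,V)$ with $g(n)=sh$ for some $s\in\mathcal{G}_l$. This contradicts \eqref{eq:trapped}.
\end{proof}

\begin{exmp}\label{ex:sharp}
None of the three assumptions of Theorem~\ref{thm:distal} can be dropped, even if $m=1$ and $x$ is assumed to be minimal.
\begin{enumerate}[(i)]
\item The family $\F_{pld}$ is invariant and Borel, and Theorem~\ref{thm:meager} applies to it.
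\item Let $L$ be a minimal left ideal of $\beta\Zp$ and let $\F=\bigcup_{p\in L}p$. This family is partition regular, and it is invariant because $1+L=L$. By compactness each $\F$-recurrent point is fixed by an element of $L$, so it is minimal. Hence the point given by Theorem~\ref{thm:meager} for $\F_s$ is $\F$-PR.
\item Let $x$ be any minimal non-distal point of a continuous map $T$ of a compact metric space. Take $d_1<d_2<\cdots$ with $T^{d_j}x\to x$. The family $\F$ of sets containing infinitely many $d_j$ is partition regular and Borel, and clearly $x$ is $\F$-PR.
\end{enumerate}
\end{exmp}

We do not know whether Theorem~\ref{thm:meager} holds for every countably infinite group. If minimality is not required, then it does. The argument adapts Bernshteyn's proof of Bernoulli disjointness \cite{Be}.

\begin{thm}\label{thm:generic}
For every $S$ and every meager family $\F$ on $S$, the points which are $\F$-PR but not distal form a residual subset of $\Sigma$.
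\end{thm}
\begin{proof}
Let $U$ be a cylinder given by a pattern on a non-empty finite set $W$, and let $w=\#W$. Fix $m$ with $4w^2m^2(1-2^{-w})^m\leq1$. Call $F\subset S$ \emph{admissible} for $U$ if $\#F=m$ and the sets $Wf$, $f\in F$, are pairwise disjoint. Every infinite set has an admissible subset.

Fix such an $F$ and choose $z\in\Sigma$ uniformly at random. The event $\mathcal{E}_n$ that $fnz\notin U$ for all $f\in F$ has probability $(1-2^{-w})^m$. It depends only on the coordinates in $WFn$, and this set meets $WFn'$ for at most $w^2m^2$ elements $n'$. By the Lov\'asz Local Lemma, for each $j$ some $z$ avoids all the events $\mathcal{E}_n$, $n\in\Phi_j$. This condition concerns only the coordinates in $WF\Phi_j$, and these sets eventually miss each finite set. So the points which satisfy it for infinitely many $j$ form a dense $G_\delta$ set.

Let $z$ have a dense orbit and belong to these $G_\delta$ sets for all pairs $(U,F)$. Such points form a residual set, and they are not minimal, hence not distal. Let $y$ be $\F$-recurrent, let $V\ni y$ be open and let $U\ni z$ be a cylinder. Take an admissible $F\subset N(y,V)$ and a neighborhood $V'$ of $y$ with $FV'\subset V$. By \eqref{eq:meets}, $N(y,V')$ meets almost all $\Phi_j$. So for infinitely many $n$ there is $f\in F$ with $fn\in N(z,U)\cap N(y,V)$.
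\end{proof}

\section{Weak product recurrence and absorbing sets}

We return to general $S$ and turn to the family $\F_s$. The first lemma says that deleting a small set from the return times of a minimal point leaves room for another minimal point. For the integers this is due to Glasscock and Le \cite{GL1,GL2}, who proved that a set of pointwise recurrence meets each such set of return times in a piecewise syndetic set. For countable groups compare \cite{LY}. We claim no novelty for the statement, but we give a short direct proof which covers all our cases.

Fix a right-invariant metric $\rho$ on $G$ whose closed balls $B(g,r)$ are finite. Such a metric exists on every countable group, and on $\Z$ we take the usual one. A set is syndetic if and only if, for some $s$, it meets every ball of radius $s$ contained in $S$. If $E\subset S$ is not piecewise syndetic, then for each $r$ there is $t$ such that every ball of radius $t$ in $G$ contains a ball of radius $r$ disjoint from $E$.

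\begin{lem}\label{lem:delete}
Let $y$ be a minimal point, let $V\ni y$ be open, and let $E\subset S$ be a set which is not piecewise syndetic. Then there is a minimal point $z\in\Sigma$ such that $z(e)=1$ and $\set{h\neq e:z(h)=1}\subset N(y,V)\setminus E$.
\end{lem}
\begin{proof}
We may assume that $e\in E$. For $k\geq1$ let $E_k=E\cap B(e,k)$. Let $Q_k$ be the clopen set of all $z\in\Sigma$ such that $z(e)=1$, and $z(h)=0$ for every $h\neq e$ in $S\cap B(e,k)$ which satisfies $h\in E$ or $hy\notin V$. The sets $Q_k$ decrease, so it suffices to find a minimal subsystem of $\Sigma$ which meets each of them.

Choose an open set $V_0\ni y$ with $\overline{V_0}\subset V$. Then choose neighborhoods $V_k\subset V_0$ of $y$ such that $hV_k\cap V_0=\emptyset$ whenever $h\in S\cap B(e,k)$ and $hy\notin V$. Take $s_k$ such that $N(y,V_k)$ meets each ball of radius $s_k$ contained in $S$. Inductively choose $r_k$ and $t_k$ such that $r_k>k+2\max_{j<k}t_j$ (with $t_0=0$), and each ball of radius $t_k$ contains a ball of radius $s_k+r_k$ disjoint from $E$. By right invariance, the last property also holds for every right translate of $E$. Put $R_k=t_k+r_k+k$.

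Let $\Sigma_\kappa$ be the set of all $z\in\Sigma$ such that, for each $k\leq\kappa$, the set $N(z,Q_k)$ meets every ball of radius $R_k$ contained in $S$. These sets are closed, invariant and decreasing. If they are non-empty, then any minimal subsystem of $\bigcap_\kappa\Sigma_\kappa$ is as required.

Fix $\kappa$, and define $P_\kappa,P_{\kappa-1},\dots,P_1$ in this order. Let $P_k$ be a maximal subset of
$$
\Bigl\{n\in N(y,V_k): B(n,r_k)\cap\bigcup_{k<l\leq\kappa}E_lP_l=\emptyset\Bigr\}
$$
whose points are at mutual distances greater than $r_k+k$. For $n\in P_k$ call $E_kn$ a \emph{patch of level $k$}, and note that $n\in E_kn\subset B(n,k)$. Two different patches of levels $k\leq l$ are at distance greater than $r_k-k$. So the patches are pairwise disjoint, and a ball of radius $t_k$ meets at most one patch of level greater than $k$.

Let $B(g,R_k)\subset S$. Each patch lies in a right translate of $E$, so $B(g,t_k)$ contains a ball $B(g',s_k+r_k)$ which misses all patches of level greater than $k$. Pick $n\in B(g',s_k)\cap N(y,V_k)$. Then $n$ lies in the set displayed above, so by maximality $P_k$ has a point within distance $r_k+k$ of $n$. Hence $P_k$ meets $B(g,R_k)$.

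Let $z$ be the indicator function of $D=P_1\cup\dots\cup P_\kappa\subset N(y,V_0)$. We claim that $nz\in Q_k$ for $n\in P_k$. Clearly $z(n)=1$. If $h\in E_k\setminus\set{e}$, then $hn\notin D$, because each point of $D$ lies in its own patch and patches are disjoint. If $h\in S\cap B(e,k)$ and $hy\notin V$, then $hny\notin V_0$, so again $hn\notin D$. This proves the claim, and hence $z\in\Sigma_\kappa$.
\end{proof}

The second lemma replaces an absorbing set by a minimal point of $2^X$.

\begin{lem}\label{lem:hyper}
If $A\in2^X$ $\F_s$-absorbs $x$, then there is a minimal point $A'$ of $2^X$ such that $A'\subset A$ and $px\in p\circ A'$ for every $p\in K$.
\end{lem}
\begin{proof}
The set $H=\set{p\in\beta S:p\circ(A\cup\set{x})\subset A}$ is closed, and it is closed under multiplication. Let $L$ be a minimal left ideal. As $O$ runs over the open sets containing $A$, the sets $\set{p\in L:C(A\cup\set{x},O)\in p}$ are closed, directed downwards, and non-empty by (U3). By \eqref{eq:circ} their intersection lies in $H$. So by (U1) every minimal left ideal contains an idempotent from $H$. Fix one such idempotent $u$ and put $A'=u\circ A$. This is a minimal point of $2^X$, and $A'\subset A$.

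Let $p$ belong to a minimal left ideal $L$, and let $v\in H\cap L$ be an idempotent. Put $r=vuv\in H\cap vL$. The closed semigroup $(H\cap L)r\subset L$ contains an idempotent $q'r$ with $q'\in H\cap L$. By (U2) we have $vq'r=v$. So $q=vq'\in H$ is the inverse of $r$ in the group $vL$, and $v=rq=vuq$. Hence $p=pv=puq$. Since $qx\in A$, we conclude that
$$
px=pu(qx)\in(pu)\circ A=p\circ A'.\qedhere
$$
\end{proof}

Here is the characterization announced in the introduction.

\begin{thm}\label{thm:wpr}
For a point $x$ of a system $X$ the following are equivalent:
\begin{enumerate}[(1)]
\item $x$ is weakly product recurrent,
\item $(x,y)$ is $\F_{ps}$-recurrent for every minimal point $y$ of every system,
\item $(x,A)$ is $\F_{ps}$-recurrent for every minimal point $A$ of $2^X$,
\item $x$ belongs to every closed set which $\F_s$-absorbs it,
\item $x\in u\circ\overline{J(u)x}$ for every minimal idempotent $u$.
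\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$. Suppose that $E=N(x,U)\cap N(y,V)$ is not piecewise syndetic for some open sets $U\ni x$ and $V\ni y$. Let $z$ be the minimal point given by Lemma~\ref{lem:delete}. Then $(x,z)$ visits its neighborhood $U\times\set{z':z'(e)=1}$ only at time $e$, which contradicts (1).

$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(4)$. Let $A$ $\F_s$-absorb $x$, and take $A'$ from Lemma~\ref{lem:hyper}. By (3) and (U3), each closed neighborhood of $(x,A')$ contains a point $(px,p\circ A')$ with $p\in K$. All these points lie in the closed set $\set{(a,B)\in X\times2^X:a\in B}$. Hence $x\in A'\subset A$.

$(4)\Rightarrow(5)$. Let $A=u\circ\overline{J(u)x}$ and $v\in J(u)$. Since $vu=u$, we have $v\circ A=A$. Since $uv=v$, we have $vx=u(vx)\in A$. By \eqref{eq:circ}, $C(A\cup\set{x},O)\in v$ for each open set $O\supset A$. As $J(u)$ meets every minimal left ideal, (U3) shows that $A$ $\F_s$-absorbs $x$. So $x\in A$.

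$(5)\Rightarrow(1)$. Let $y\in Y$ be minimal, and take a minimal idempotent $u$ with $uy=y$. The set $W=\set{p(x,y):p\in\beta S\setminus S}$ is closed and invariant. For $v\in J(u)$ we have $vy=vuy=y$, so $\overline{J(u)x}\times\set{y}\subset W$. The pairs $(B,y')\in2^X\times Y$ with $B\times\set{y'}\subset W$ form a closed invariant set. Applying $u$, we get $(u\circ\overline{J(u)x})\times\set{y}\subset W$. So $(x,y)\in W$, that is, $(x,y)$ is recurrent.
\end{proof}

\begin{rem}
By (U5), $x$ is distal if and only if $x\in J(u)x$ for every minimal idempotent $u$. Condition (5) thus shows exactly how weak product recurrence differs from distality.

In (4) it is not enough to consider finite sets. The proof of Lemma~\ref{lem:hyper} shows that a set which $\F_s$-absorbs $x$ meets $Lx$ for every minimal left ideal $L$, and so it meets every minimal subset of the orbit closure of $x$. For example, the symbol $2$ followed by a transitive point of $\set{0,1}^{\Zp}$ is a non-recurrent point which no finite set $\F_s$-absorbs.
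\end{rem}

Recall that a minimal flow is \emph{PI} if some proximal extension of it is obtained from the trivial flow by a transfinite sequence of proximal and equicontinuous extensions. We use the following theorem of Bronstein (see \cite{Wo}). If $X$ is a metrizable minimal PI flow, then every transitive subflow of $X\times X$ with dense minimal points is minimal.

\begin{cor}\label{cor:PI}
Let $X$ be a metrizable minimal PI flow of $G$, on which $S$ acts by restriction. Then every weakly product recurrent point of $X$ is distal.
\end{cor}
\begin{proof}
Let $x$ be weakly product recurrent, and let $x'\in X$ be proximal to $x$. By Theorem~\ref{thm:wpr} the pair $(x,x')$ is $\F_{ps}$-recurrent. In particular it is recurrent, so its orbit closure $W$ is $G$-invariant also when $S=\Zp$. By (U3) and (U4), $(x,x')$ is a limit of minimal points of $W$, and hence these are dense in $W$. So $W$ is minimal. As it meets the diagonal, $x=x'$.
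\end{proof}

We finish by showing that the criterion (4) also describes $\F_{pld}$-PR points.

\begin{thm}\label{thm:pld}
Let $S=\Zp$. A point $x\in X$ is $\F_{pld}$-PR if and only if it belongs to every closed set which $\F_{pld}$-absorbs it.
\end{thm}
\begin{proof}
Suppose that $y$ is $\F_{pld}$-recurrent and $(x,y)$ is not recurrent. Let $W$ be the $\omega$-limit set of $(x,y)$ and let $A=\set{a:(a,y)\in W}$. Then $A$ is closed and non-empty, and $x\notin A$. For each open $O\supset A$ there is a closed neighborhood $V$ of $y$ such that $W$ misses $(X\setminus O)\times V$. By invariance of $W$ we have $N(y,V)\subset C(A,O)$. Moreover $(x,y)$ visits the closed set $(X\setminus O)\times V$ only finitely often. So $C(A\cup\set{x},O)$ contains all but finitely many elements of $N(y,V)$, and $A$ $\F_{pld}$-absorbs $x$.

Conversely, let $A\not\ni x$ $\F_{pld}$-absorb $x$. Take an open set $O\supset A$ with $x\notin\overline{O}$, and put $C=C(A\cup\set{x},O)$. We define points $y^{(k)}\in\Sigma$ supported in $C\cup\set{0}$, starting from the indicator function $y^{(0)}$ of $\set{0}$. For $k\geq1$ let $D_k$ be the part of the support of $y^{(k-1)}$ in $[0,k]$. As in Lemma~\ref{lem:copy}, there is $C_k\in\F_{pld}$ with $D_k+C_k\subset C$. Let $P_k$ consist of every $L_k$-th positive element of $C_k$, and let $\delta_k>0$ be its lower density. Here $L_k>k$ is chosen so large that $2k/L_k\leq2^{-k}\delta_j$ for all $j<k$. We obtain $y^{(k)}$ from $y^{(k-1)}$ by writing the word $y^{(k-1)}|_{[0,k]}$ on each of the disjoint intervals $[n,n+k]$, $n\in P_k$.

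Since $\min P_k>k$, these points converge to a point $y$ which agrees with $y^{(k-1)}$ on $[0,k]$. It is supported in $C\cup\set{0}$ and $y(0)=1$, so $(x,y)$ is not recurrent. The copy of $y|_{[0,j]}$ written at $n\in P_j$ survives unless $P_k$ meets $[n-k,n+j]$ for some $k>j$. As $\#(P_k\cap[0,M])\leq M/L_k$ for all $M$, the number of such $n\leq M$ is at most
$$
(M+j)\sum_{k>j}\frac{2k}{L_k}\leq(M+j)\frac{\delta_j}{2}.
$$
So $y|_{[0,j]}$ occurs in $y$ with lower density at least $\delta_j/2$, and $y$ is $\F_{pld}$-recurrent.
\end{proof}

For a continuous map we thus have
$$
\text{distal}\iff\F_{ps}\text{-PR}\iff\F_{pud}\text{-PR}\ \Longrightarrow\ \F_{pld}\text{-PR}\ \Longrightarrow\ \F_s\text{-PR},
$$
and each of these properties now has an intrinsic description. The first one-way implication is strict by Theorem~\ref{thm:meager}. For the second, take a normal sequence $x\in\set{0,1}^{\Zp}$. It has a dense orbit, so it is weakly product recurrent by \cite{HO}. Changing its first symbol gives an $\F_{pld}$-recurrent point $y$ for which $(x,y)$ is not recurrent.

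\begin{thebibliography}{99}

\bibitem{AF} J. Auslander and H. Furstenberg, \emph{Product recurrence and distal points}, Trans. Amer. Math. Soc. \textbf{343} (1994), 221--232.

\bibitem{Be} A. Bernshteyn, \emph{A short proof of Bernoulli disjointness via the local lemma}, Proc. Amer. Math. Soc. \textbf{148} (2020), 5235--5240.

\bibitem{DSY} P. Dong, S. Shao and X. Ye, \emph{Product recurrent properties, disjointness and weak disjointness}, Israel J. Math. \textbf{188} (2012), 463--507.

\bibitem{Fur} H. Furstenberg, \emph{Recurrence in ergodic theory and combinatorial number theory}, Princeton University Press, 1981.

\bibitem{Gl} S. Glasner, \emph{Proximal flows}, Lecture Notes in Math. 517, Springer, 1976.

\bibitem{GW} E. Glasner and B. Weiss, \emph{On doubly minimal systems and a question regarding product recurrence}, arXiv:1508.02817.

\bibitem{GL1} D. Glasscock and A. N. Le, \emph{Dynamically syndetic sets and the combinatorics of syndetic, idempotent filters}, arXiv:2408.12785.

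\bibitem{GL2} D. Glasscock and A. N. Le, \emph{On sets of pointwise recurrence and dynamically thick sets}, arXiv:2602.11426.

\bibitem{HO} K. Haddad and W. Ott, \emph{Recurrence in pairs}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 1135--1143.

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone-\v{C}ech compactification}, 2nd ed., de Gruyter, 2012.

\bibitem{HSXY} W. Huang, S. Shao, H. Xu and X. Ye, \emph{On systems disjoint from all minimal systems}, preprint, 2025.

\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{LLY} J. Li, X. Liang and Y. Yang, \emph{Return time sets and product recurrence}, arXiv:2406.18231.

\bibitem{LY} J. Li and Y. Yang, \emph{Return time sets of minimal points for countable group actions}, arXiv:2610.30554.

\bibitem{OZ} P. Oprocha and G. Zhang, \emph{On weak product recurrence and synchronization of return times}, Adv. Math. \textbf{244} (2013), 395--412.

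\bibitem{Ta} M. Talagrand, \emph{Compacts de fonctions mesurables et filtres non mesurables}, Studia Math. \textbf{67} (1980), 13--43.

\bibitem{Wo} J. van der Woude, \emph{Characterizations of (H)PI extensions}, Pacific J. Math. \textbf{120} (1985), 453--467.

\bibitem{Wu} X. Wu, \emph{On disjointness and $\mathscr{F}$-product recurrence with respect to zero entropy systems}, arXiv:2609.25094.

\end{thebibliography}

\end{document}
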